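\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\numberwithin{equation}{subsection}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bG}{\overline{\mathbb{G}}}
\newcommand{\SG}{\mathrm{S}\overline{\mathbb{G}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Einf}{\mathbb{E}_\infty}
\newcommand{\hL}{\widehat{L}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Gun}{\Gamma^{\mathrm{un}}}
\newcommand{\cts}{\mathrm{cts}}
\newcommand{\Fr}{\mathrm{Fr}}
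\newcommand{\fsum}{\sideset{}{^{\Gamma_n}}\sum}
\DeclareMathOperator{\Cts}{C}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sp}{Sp}

\title{Chromatic splitting in coheight 1 via Artin--Schreier theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the main theorem of Barthel, Mann, Ray, Schlank, Senger, Weinstein and Zhou on chromatic splitting in coheight 1, for all heights $h\geq 2$ and all odd primes $p$. In particular, the map of $\Einf$-rings $\Sph_{K(h-1)}^{B\Z}\to L_{K(h-1)}\Sph_{K(h)}$ has a retraction when $p-1\nmid h-1$.

The main new point is that the structure sheaf on the v-site is, up to a shift, a retract of the direct image of $\F_p$ from the field $\overline{\F}_p(\!(\varpi^{1/p^\infty})\!)$. This reduces the required cohomology of the Morava stabilizer group to Kummer theory on the affine line. The two tower isomorphism is obtained from an explicit power series identity, and the only spectra needed are Lubin--Tate theories of perfect rings.
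\end{abstract}

\maketitle

\section{Introduction and main results}

The chromatic fracture square builds $L_h\Sph$ by gluing $L_{h-1}\Sph$ to the $K(h)$-local sphere $\Sph_{K(h)}$ along $L_{h-1}\Sph_{K(h)}$. Hopkins' chromatic splitting conjecture \cite{Hovey} describes this overlap. Its rational layer was determined in \cite{BSSW}. For its top layer, the weak form of the conjecture asks that
\[
\Sph_{K(h-1)}\longrightarrow L_{K(h-1)}\Sph_{K(h)}
\]
be split injective. Barthel, Mann, Ray, Schlank, Senger, Weinstein and Zhou \cite{BMR} proved that it is whenever $p-1\nmid h-1$; for a failure at $h=p$, see \cite{BS}. The purpose of this paper is to give a short proof of their main theorem.

\subsection{Main results}

Throughout, $p$ is an odd prime, $h\geq 2$, $n=h-1$, and $k$ is an algebraic extension of $\F_{p^{hn}}$. Let $\Gamma_r$ be the Honda formal group law of height $r$. For $r\in\{n,h\}$, let $E_r$ be its Morava $E$-theory over $k$, with stabilizer group $\G_r=\bG_r\rtimes\Gal(k/\F_p)$. Let $\det\colon\bG_h\to\Z_p^\times$ be the reduced norm and $\mu\subset\Z_p^\times$ the torsion subgroup. Put
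\[
\SG_h=\ker(\det),\qquad \bG_h^1={\det}^{-1}(\mu),\qquad \G_h^1=\bG_h^1\rtimes\Gal(k/\F_p).
\]
The half sphere $\Sph_{K(h),\infty}=E_h^{h\G_h^1}$ has an action of $\G_h/\G_h^1\cong\Z_p$.

Write $I_n=(p,u_1,\dots,u_{n-1})$ and $u=u_n$, and let $\Gun$ be the universal deformation of $\Gamma_h$ over $\pi_0E_h/I_n=k[\![u]\!]$. Over $K=k(\!(u)\!)$ this formal group has height $n$. Let $L/K$ be generated by the coefficients of an isomorphism $\Phi\colon\Gun\to\Gamma_n$, and let $\hL$ be the completion of $L$. By work of Gross \cite{Gross} and Torii \cite{Torii}, $L/K$ is Galois with group $\bG_n$, and $\G_h\times_{\Gal(k/\F_p)}\G_n$ acts continuously on $\hL$. We shall see that $\hL$ is perfect. Define
\begin{equation}\label{eq:A}
\cG=\G_h^1\times_{\Gal(k/\F_p)}\G_n,\qquad
\bA_h=\Tot E\bigl(\Cts(\cG^\bullet,\hL),\Gamma_n\bigr),
\end{equation}
where $\Cts$ denotes continuous functions and $E(-,-)$ is the Lubin--Tate theory of a perfect ring (see \S\ref{ssec:LT}). This is the ring $\bA_h$ of \cite{BMR}. There it is written as the continuous $\cG$-fixed points of the solid spectrum $S\mapsto E(\Cts(S,\hL),\Gamma_n)$, and \eqref{eq:A} is the bar construction for those fixed points.

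The following two statements are Theorem A and Corollary B of \cite{BMR}.

\begin{thmx}\label{thm:A}
There is a $\Z_p$-equivariant map of $\Einf$-rings $L_{K(n)}\Sph_{K(h),\infty}\to\bA_h$. Moreover:
\begin{enumerate}
\item If $p-1\nmid n$, the unit $\Sph_{K(n)}\to\bA_h$ is an equivalence.
\item If $p-1\mid n$, the cofiber of the unit lies in $\Pic(\Sp_{K(n)})$.
\end{enumerate}
\end{thmx}

\begin{corx}\label{cor:B}
If $p-1\nmid n$, the map of $\Einf$-rings $\Sph_{K(n)}^{B\Z}\to L_{K(n)}\Sph_{K(h)}$ has a retraction. In particular, so does $\Sph_{K(n)}\to L_{K(n)}\Sph_{K(h)}$.
\end{corx}

Here $\Sph_{K(n)}^{B\Z}\simeq\Sph_{K(n)}^{B\Z_p}$, by $p$-completeness.

\subsection{Overview of the proof and main algebraic result}

Both statements rest on the following form of \cite[Theorem D]{BMR}.

\begin{thmx}\label{thm:C}
The $k$-vector space $H^i_{\cts}(\SG_h,\hL)$ is $k$ for $i=0$, is a line for $i=h$, and vanishes otherwise. An element $g\in\bG_h$ acts on the line by $\det(g)^{\pm n}$ mod $p$. For every profinite set $S$, the natural map
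\[
\Cts(S,k)\otimes_kH^*_{\cts}(\SG_h,\hL)\longrightarrow H^*_{\cts}(\SG_h,\Cts(S,\hL))
\]
is an isomorphism.
\end{thmx}

The sign depends only on the convention for the action, and plays no role. The proof of Theorem \ref{thm:A} has three steps.

\emph{Step 1: Identify $\Spa\hL/\SG_h$.} The coefficients of $\Phi$ give a coordinate $t$ on $\hL$. A reindexing of a double series shows that $t$ is also the standard coordinate on the space of maps $\OO(1/h)\to\OO(1/n)$ on the Fargues--Fontaine curve. Hence the quotient is the space $\Omega$ of nonsplit extensions of $\OO(1/n)$ by $\OO$. This replaces the Dieudonn\'e theory, shtukas and meromorphic vector bundles of \cite[\S2]{BMR}.

\emph{Step 2: Compute $H^*(\Omega,\OO)$.} Kummer theory shows that over $\Cp$ the space $\Omega$ has the mod $p$ \'etale cohomology of an $h$-sphere. Lemma \ref{lem:retract} exhibits $\OO$-cohomology as a retract of \'etale cohomology, and so converts this into Theorem \ref{thm:C}. This replaces the six functor formalisms, the $\OO^\flat$-cohomology of Drinfeld's space, the derived Jacquet module and Drinfeld's lemma in \cite[\S3]{BMR}.

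\emph{Step 3: Pass to spectra.} Descent along $\Sph_{K(n)}\to E_n$ computes $K(n)_*\bA_h$, and a universal property gives the map to $\bA_h$. We do not need the solid Lubin--Tate theories of \cite[\S4]{BMR}, or the comparison of smooth and condensed actions in its appendix.

\subsection{Earlier work}

The statements above, the route through $\Omega$, its presentation in Lemma \ref{lem:line}, and the idea of mapping to $\bA_h$ by splitting off an \'etale $p$-divisible group all come from \cite{BMR}. No result of that paper is used in our proofs. We do not reprove its separate theorem that the map in Corollary \ref{cor:B} is an equivalence at height 2. The preprint \cite{OAI} obtains the stronger conclusion $L_{K(n)}\Sph_{K(h)}\simeq\Sph_{K(n)}\oplus\Sigma^{-1}\Sph_{K(n)}$ for $p>h+1$. It does so within a much longer analysis of all heights below $h$, which does not cover the smaller primes.

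The equations for $\Phi$ go back to \cite{Gross,Torii}, and the construction of $t$ is that of a uniformizer in a field of norms \cite{Win}. The use of Kummer theory on Drinfeld's half plane goes back to \cite{Drinfeld}. Lemma \ref{lem:retract} is modeled on Serre's description of the extensions of the perfect additive group by $\F_p$ \cite{Serre}; see \cite{LB} for the analogy between perfect unipotent groups and Banach--Colmez spaces. Proposition \ref{prop:compare} resembles the primitive comparison theorems of \cite{Sch13,Heuer}. Those deduce \'etale finiteness from coherent finiteness on a proper space, whereas we argue in the other direction.

\subsection*{Outline and notation}

Sections \ref{sec:towers}, \ref{sec:coh} and \ref{sec:spectra} carry out the three steps. The letter $S$ always denotes a profinite set, and $T=\Spa(R,R^+)$ an affinoid perfectoid space over $k$. Cohomology of v-sheaves is v-cohomology, and $\OO$ is the characteristic $p$ structure sheaf on the v-site, except when it denotes the trivial bundle on the curve. From \cite[Propositions 8.8, 14.7--14.9, Lemma 15.6]{Sch17} we use that $\OO$ is acyclic on affinoid perfectoid spaces. We also use that for an affinoid rigid space $U$ one has $H^i(U^\diamond\times S,\F_p)=\Cts(S,H^i_{\text{\'et}}(U,\F_p))$.

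\section{The two tower isomorphism in coheight 1}\label{sec:towers}

In this section we describe $\hL$ and the space of maps $\OO(1/h)\to\OO(1/n)$ by the same power series, and then pass to the quotient by $\SG_h$.

\subsection{A coordinate on $\hL$}

We take $\Gamma_r$ to be the reduction of the law with logarithm $\sum_{i\geq0}p^{-i}X^{p^{ri}}$. It is $p$-typical, is defined over $\F_p$, and has $p$-series $X^{p^r}$. We choose $\Gun$ to be $p$-typical with $p$-series $uX^{p^n}+_{\Gun}X^{p^h}$. An isomorphism between $p$-typical laws has the form
\[
\Phi(X)=\fsum_{i\geq0}\Phi_iX^{p^i},\qquad \Phi_0\neq0,
\]
by \cite[Lemma A2.1.26]{Rav}. Thus $L=K(\Phi_0,\Phi_1,\dots)$.

\begin{lemma}\label{lem:t}
The $\Phi_i$ are integral, and there is an element $t$ such that $\hL=k(\!(t^{1/p^\infty})\!)$ and $\Phi_i\equiv t^{p^{-ni}}\pmod u$ for all $i\geq0$.
\end{lemma}

\begin{proof}
With $Y=X^{p^n}$ and $\Phi_{-1}=0$, the identity $[p]\circ\Phi=\Phi\circ[p]$ reads
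\begin{equation}\label{eq:Phi}
\fsum_{i\geq0}\Phi_i^{p^n}Y^{p^i}=\fsum_{i\geq0}u^{p^i}\Phi_iY^{p^i}\ +_{\Gamma_n}\ \fsum_{i\geq0}\Phi_{i-1}Y^{p^i}.
\end{equation}
Let $O_i=k[\![u]\!][\Phi_0,\dots,\Phi_i]$. We show by induction that $O_i=k[\![\Phi_i]\!]$ and $\Phi_i^{p^n}\equiv\Phi_{i-1}\pmod{uO_i}$. The coefficient of $Y$ gives $\Phi_0^{p^n-1}=u$, which is the case $i=0$.

Let $i\geq1$. By induction, the terms of index less than $i$ on the two sides of \eqref{eq:Phi} agree modulo $uO_{i-1}$. Comparing coefficients of $Y^{p^i}$ therefore gives
\[
\Phi_i^{p^n}-u^{p^i}\Phi_i-\Phi_{i-1}\in uO_{i-1}.
\]
Since $|u|\leq|\Phi_0|^2\leq|\Phi_{i-1}|^2$, this is an Eisenstein equation for $\Phi_i$ over $O_{i-1}$, and the induction is complete.

The congruences show that $t_i=\lim_m\Phi_{m+i}^{p^{nm}}$ exists, that $t_i\equiv\Phi_i\pmod u$, and that $t_{i+1}^{p^n}=t_i$. Put $t=t_0$, so that $|u|<|t|=|\Phi_0|<1$. The embedding $k[\![t^{1/p^\infty}]\!]\to\OO_{\hL}$ is surjective modulo $u$, because $\OO_L=\bigcup_ik[\![\Phi_i]\!]$. It is then surjective modulo $t$, and so surjective by completeness.
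\end{proof}

For $g\in\bG_h$, write $[g]$ for the corresponding power series over $\F_{p^h}$, and $x\mapsto{}^gx$ for the action on $\hL$. Recall how the action is defined. There is an isomorphism $\psi_g\colon{}^g\Gun\to\Gun$ over $k[\![u]\!]$ reducing to $[g]$, and ${}^g\Phi=\Phi\circ\psi_g$. In particular
\begin{equation}\label{eq:action}
{}^g\Phi\equiv\Phi\circ[g]\pmod u.
\end{equation}
For topologically nilpotent elements $x,z$ of a perfectoid $k$-algebra, put
\[
\Psi_x(z)=\fsum_{j\in\Z}x^{p^{-nj}}z^{p^j}.
\]
The terms tend to zero in both directions, so the sum converges.

\begin{lemma}\label{lem:equivariance}
For $g\in\bG_h$ and $z\in\mathfrak m_{\hL}$ we have $\Psi_{{}^gt}(z)=\Psi_t([g](z))$.
\end{lemma}

\begin{proof}
Since $h=n+1$, Lemma \ref{lem:t} gives
\[
\Phi(z^{p^{-hm}})^{p^{nm}}\equiv\fsum_{j\geq-m}t^{p^{-nj}}z^{p^j}\pmod{u^{p^{nm}}}.
\]
So $\Psi_t(z)=\lim_m\Phi(z^{p^{-hm}})^{p^{nm}}$, and the same holds for ${}^gt$ and ${}^g\Phi$. This limit depends only on $\Phi$ modulo $u$, and $[g]$ commutes with $z\mapsto z^{p^{-h}}$. Now apply \eqref{eq:action}.
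\end{proof}

\subsection{Maps of vector bundles}

Let $X_T=Y_T/\varphi^{\Z}$ be the Fargues--Fontaine curve over $T$, and let $B_T=\OO(Y_T)$. The local sections of $\OO(1/r)$ are the functions $y$ on $\varphi$-stable open subsets of $Y_T$ with $\varphi^ry=py$. The pullback of $\OO(1/r)$ to $Y_T$ is trivialized by $y\mapsto(y,\varphi y,\dots,\varphi^{r-1}y)$. We use the following standard facts \cite{FF,FS}.

\begin{enumerate}
\item[(F1)] If $\F_{p^r}\subset k$, the continuous map $\ell_r(x)=\sum_{i\in\Z}p^{-i}[x^{p^{ri}}]$ is a group isomorphism $(R^{\circ\circ},+_{\Gamma_r})\to B_T^{\varphi^r=p}=H^0(X_T,\OO(1/r))$ \cite[Proposition II.2.2]{FS}.
\item[(F2)] Over a geometric point, every vector bundle is a sum of the stable bundles $\OO(\lambda)$, $\lambda\in\Q$, and $\OO(\lambda)$ has nonzero sections exactly when $\lambda\geq0$. For any $T$ we have $H^0(X_T,\OO)=\underline{\Q_p}(T)$, and $H^1(X_T,\OO)$ vanishes after pro-\'etale sheafification. For $\lambda<0$, $H^0(X_T,\OO(\lambda))=0$ and $T\mapsto H^1(X_T,\OO(\lambda))$ is a v-sheaf \cite[Proposition II.2.5, Theorem II.2.14]{FS}.
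\item[(F3)] If $\E$ is isomorphic to $\OO(1/h)$ at every geometric point of $T$, then the isomorphisms $\OO(1/h)\to\E$ form a pro-\'etale torsor under $D^\times$, where $D=\mathrm{End}(\Gamma_h)[1/p]$ \cite[Theorems II.2.19, III.4.5]{FS}.
\end{enumerate}

In (F3), the endomorphisms $\zeta X$ (for $\zeta\in\F_{p^h}$) and $X^p$ of $\Gamma_h$ act on $\OO(1/h)$ by the Teichm\"uller lift of $\zeta$ and by $\varphi$. Thus $\ell_h$ is $D$-linear, and $D^\times$ acts on $\det\OO(1/h)$ by the reduced norm.

\begin{lemma}\label{lem:hom}
The formula
\[
f_x(y)=\sum_{s=0}^{h-1}\varphi^{-ns}(\ell_{hn}(x))\,\varphi^s(y)
\]
defines a bijection $x\mapsto f_x$ from $R^{\circ\circ}$ to $\Hom_{X_T}(\OO(1/h),\OO(1/n))$, natural in $T$. For $z\in R^{\circ\circ}$ we have $f_x(\ell_h(z))=\ell_n(\Psi_x(z))$.
\end{lemma}

\begin{proof}
A homomorphism is uniquely of the form $y\mapsto\sum_{s=0}^{h-1}b_s\varphi^sy$ with $b_s\in B_T$, subject to the condition that the result satisfy $\varphi^n=p$. Using $\varphi^hy=py$, this condition says that $\varphi^nb_s=b_{s-1}$ for $1\leq s\leq h-1$ and $\varphi^nb_0=pb_{h-1}$. Equivalently, $b_s=\varphi^{-ns}b_0$ and $\varphi^{hn}b_0=pb_0$. The first claim now follows from (F1). For the second, expand and use the additivity of $\ell_n$:
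\[
f_x(\ell_h(z))=\sum_{\substack{a,b\in\Z\\0\leq s<h}}p^{-a-b}\bigl[x^{p^{n(ha-s)}}z^{p^{hb+s}}\bigr],\qquad
\ell_n(\Psi_x(z))=\sum_{i,j\in\Z}p^{-i}\bigl[x^{p^{n(i-j)}}z^{p^{ni+j}}\bigr].
\]
The bijection $i=a+b$, $j=b-na+s$ matches the terms.
\end{proof}

The determinant of $\OO(1/r)$ is the line bundle with $\varphi=(-1)^{r-1}p$. Since $\F_{p^2}\subset k$, we may fix an isomorphism $\iota\colon\det\OO(1/h)\cong\det\OO(1/n)$ defined over $k$.

\begin{lemma}\label{lem:slopes}
\begin{enumerate}
\item A map $\OO(1/h)\to\OO(1/n)$ that is nonzero at every geometric point of $T$ is surjective, and $\iota$ identifies its kernel with $\OO$.
\item Over a geometric point, an extension $0\to\OO\to\E\to\OO(1/n)\to0$ is nonsplit if and only if $\E\cong\OO(1/h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Surjectivity can be checked at geometric points. There the image has rank $r\leq n$ and degree $d$ with $1/h\leq d/r\leq1/n$. This forces $d=1$ and $r=n$, so the image is $\OO(1/n)$. The kernel is then the line bundle $\det\OO(1/h)\otimes\det\OO(1/n)^{-1}$.

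(2) The bundle $\E$ has degree 1 and no summand of negative slope, so $\E\cong\OO(1/r)\oplus\OO^{h-r}$ for some $r$. If $r<h$, there is a nonzero map $\E\to\OO$. It is nonzero on $\OO\subset\E$, because $\Hom(\OO(1/n),\OO)=0$, so it splits the extension. Conversely, $\OO(1/h)$ is indecomposable.
\end{proof}

\subsection{The period domain $\Omega$}

Let $\Omega(T)$ be the set of classes in
\[
\Ext^1_{X_T}(\OO(1/n),\OO)=H^1(X_T,\OO(-1/n))
\]
that are nonzero at every geometric point of $T$. This is a v-sheaf over $k$.

\begin{proposition}\label{prop:torsor}
There is a $\SG_h$-torsor $\Spa\hL\to\Omega$. An element $g\in\bG_h$ induces multiplication by $\det(g)^{\pm1}$ on $\Omega$.
\end{proposition}

\begin{proof}
Let $\mathcal X$ be the sheaf of maps $\OO(1/h)\to\OO(1/n)$ that are nonzero at every geometric point. By Lemma \ref{lem:hom}, $\mathcal X(T)$ is the set of topologically nilpotent units of $R$. So by Lemma \ref{lem:t}, the point $f_t$ defines an isomorphism $\Spa\hL\cong\mathcal X$.

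Let $g\in\bG_h$. By Lemmas \ref{lem:equivariance} and \ref{lem:hom}, the map $f_{{}^gt}-f_t\circ g$ over $\hL$ kills every global section of $\OO(1/h)$. These sections form a nonzero $D$-vector space. On the other hand, by Lemma \ref{lem:slopes}(1), the sections killed by a nonzero map form a $\Q_p$-line. Hence $f_{{}^gt}=f_t\circ g$. So our isomorphism is equivariant for the action of $\bG_h$ on $\mathcal X$ by precomposition. (The two maps $\bG_h\times\Spa\hL\to\mathcal X$ to be compared are elements of $\Cts(\bG_h,\hL)$, so it is enough to compare them pointwise.)

By Lemma \ref{lem:slopes}, sending $f$ to the extension $0\to\OO\to\OO(1/h)\xrightarrow{f}\OO(1/n)\to0$ defines a map $\mathcal X\to\Omega$. Replacing $f$ by $f\circ g$ rescales the trivialization of the kernel, and hence the extension class, by $\det(g)^{\pm1}$.

Finally, take a point of $\Omega(T)$, with middle term $\E$. The extension has no nontrivial automorphisms. So its fiber in $\mathcal X$ is the sheaf of isomorphisms $\OO(1/h)\to\E$ whose determinant is $\iota\colon\det\OO(1/h)\to\det\OO(1/n)=\det\E$. The reduced norm $D^\times\to\Q_p^\times$ has kernel $\SG_h$ and a continuous section. By Lemma \ref{lem:slopes}(2) and (F3), the fiber is therefore a $\SG_h$-torsor.
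\end{proof}

The \v Cech nerve of this torsor consists of affinoid perfectoid spaces. Consequently
\begin{equation}\label{eq:cech}
H^*_{\cts}(\SG_h,\Cts(S,\hL))=H^*(\Omega\times S,\OO).
\end{equation}

\section{The cohomology of the period domain}\label{sec:coh}

We first compute the mod $p$ \'etale cohomology of $\Omega$ over $\Cp$, and then show that it determines the $\OO$-cohomology of $\Omega$ itself. Fix an algebraic closure $\kb$ of $k$ and an identification of $\kb$ with the residue field of $\Cp^\flat$. For a v-sheaf $Z$ over $k$ or $\kb$, write $Z_{\Cp}$ for its base change to $\Spa\Cp^\flat$.

\subsection{The \'etale cohomology of $\Omega$}

Let $F\subset\Cp$ be the unramified extension of $\Q_p$ of degree $n$.

\begin{lemma}\label{lem:line}
There is a $\Q_p^\times$-equivariant isomorphism $\Omega_{\Cp}\cong(\mathbb A^1_{\Cp}\setminus F)^\diamond/F$, where $F$ acts by translation.
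\end{lemma}

\begin{proof}
The untilt $\Cp$ is a point $i$ of the curve over $\Cp^\flat$. The kernel of the surjection $F\otimes_{\Q_p}\OO\to i_*\Cp$ has rank $n$, degree $-1$, and no global sections. By (F2) it is $\OO(-1/n)$. For $T$ over $\Cp^\flat$, with untilt $T^\sharp$, we obtain an exact sequence
\[
0\to\underline F(T)\to\mathbb A^1(T^\sharp)\to H^1(X_T,\OO(-1/n))\to F\otimes H^1(X_T,\OO).
\]
The last term sheafifies to zero. Now remove the zero section.
\end{proof}

\begin{proposition}\label{prop:etale}
The group $H^i(\Omega_{\Cp},\F_p)$ is a line for $i=0,h$ and vanishes otherwise. Multiplication by $a\in\Z_p^\times$ induces $a^n$ on $H^h$. For every $S$ we have $H^i(\Omega_{\Cp}\times S,\F_p)=\Cts(S,H^i(\Omega_{\Cp},\F_p))$.
\end{proposition}

\begin{proof}
For $m\geq1$ put $\Lambda_m=p^{-m}\OO_F$, $\Lambda_m'=p^{m+1}\OO_F$, and
\[
U_m=\{z: |z|\leq|p|^{-m},\ |z-b|\geq|p|^m\text{ for all }b\in F\}.
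\]
This is a closed disc with finitely many open discs removed, and the holes are indexed by $J_m=\Lambda_m/\Lambda_m'$. It is stable under $\Lambda_m$ and disjoint from its other $F$-translates. So $\Omega_{\Cp}$ is the increasing union of the open subspaces $\Omega_m=U_m^\diamond/\Lambda_m$.

\emph{The cohomology of $U_m$.} Identify $\F_p$ with $\mu_p$. The ring $\OO(U_m)$ is a principal ideal domain \cite[Theorem 2.2.9]{FvdP}, and the multiplicative group has no \'etale cohomology on $U_m$ in degrees $\geq2$ \cite[\S6.1]{Ber}. The Kummer sequence gives
\[
H^0(U_m,\F_p)=\F_p,\qquad H^1(U_m,\F_p)=\OO(U_m)^\times/p,\qquad H^{\geq2}(U_m,\F_p)=0.
\]
By \cite[Proposition 2.4.8]{FvdP}, every unit has the form $c\,(1+f)\prod_{b\in J_m}(z-b)^{e_b}$ with $c\in\Cp^\times$ and $\|f\|<1$. The integers $e_b$ are unique and do not depend on the chosen representatives $b$. They define a $\Lambda_m$-equivariant surjection
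\[
e\colon H^1(U_m,\F_p)\to\F_p[J_m].
\]
By \cite[Proposition 2.2.6]{FvdP}, $f$ is a constant plus a sum of power series without constant term in $p^mz$ and in the $p^m/(z-b)$, all with coefficients of absolute value less than 1. On $U_{m-2}$ these variables have norm at most $|p|^2<|p|^{p/(p-1)}$. The binomial series then shows that $1+f$ is a $p$th power on $U_{m-2}$. So the kernels of the maps $e$ form a pro-zero system.

\emph{The cohomology of $\Lambda_m$.} We have $H^j(\Lambda_m,\F_p)=\bigwedge^j\Hom(\Lambda_m,\F_p)$, and for $j>0$ the transition maps vanish. By Shapiro's lemma,
\[
H^j(\Lambda_m,\F_p[J_m])=H^j(\Lambda_m',\F_p).
\]
Restriction from $U_{m+1}$ to $U_m$ induces the map $\F_p[J_{m+1}]\to\F_p[J_m]$ that sends $[b]$ to $[b]$ if $b\in\Lambda_m$, and to $0$ otherwise. Under Shapiro's isomorphism, discarding the $b\notin\Lambda_m$ has no effect, and merging holes becomes corestriction from $\Lambda_{m+1}'=p\Lambda_m'$ to $\Lambda_m'$. Corestriction from $p\Z_p$ to $\Z_p$ is zero on $H^0$ and bijective on $H^1$. By the K\"unneth formula, our transition maps are zero for $j\neq n$ and bijective for $j=n$.

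\emph{Conclusion.} Consider the spectral sequences
\[
H^j(\Lambda_m,H^i(U_m,\F_p))\Longrightarrow H^{i+j}(\Omega_m,\F_p).
\]
As a pro-system in $m$, the $E_2$-page is isomorphic to $\F_p$ for $(j,i)=(0,0)$ and $(n,1)$, and is zero elsewhere. So the system $H^i(\Omega_m,\F_p)$ is pro-isomorphic to $\F_p$ for $i=0,h$ and is pro-zero otherwise. The same spectral sequence shows that $H^i(\Omega_m\times S,\F_p)=\Cts(S,H^i(\Omega_m,\F_p))$. Pro-constant systems have no $\lim^1$, so passing to the limit gives the first and last assertions.

Multiplication by $a$ preserves $U_m$, commutes with $e$, and fixes the hole at $0$. It therefore acts on $H^h$ as it does on $H^n(\Lambda_m',\F_p)$, namely by $a^n$.
\end{proof}

\subsection{The structure sheaf as a retract}

Let $P=\kb(\!(\varpi^{1/p^\infty})\!)$ and $\pi\colon\Spa P\to\Spd\kb$. We work in the derived category of v-sheaves of $\F_p$-vector spaces on perfectoid spaces over $\kb$.

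\begin{lemma}\label{lem:retract}
\begin{enumerate}
\item The unit $\F_p\to R\pi_*\F_p$ extends to an isomorphism $\F_p\oplus\mathcal Q\cong R\pi_*\F_p$, where $\mathcal Q$ is a complex of sheaves of $\kb$-vector spaces.
\item $\OO[-1]$ is a retract of $R\pi_*\F_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $T$ over $\kb$, the product $T\times\Spa P$ is the perfectoid punctured open unit disc over $T$ with coordinate $\varpi$. Its ring of functions is
\[
\mathcal R(T)=\Bigl\{\sum_{a\in\Z[1/p]}r_a\varpi^a\ :\ r_a\in R,\ \ \|r_a\|\rho^a\to0\text{ for all }0<\rho<1\Bigr\}.
\]
Here $\|\cdot\|$ is a power-multiplicative norm defining the topology of $R$, and the limit is along the cofinite filter. The punctured disc is an increasing union of affinoid perfectoid annuli whose restriction maps have dense image, so $\OO$ has no higher cohomology on it. The Artin--Schreier sequence gives
\[
R\pi_*\F_p=\bigl[\mathcal R\xrightarrow{\ \Fr-1\ }\mathcal R\bigr],\qquad
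\Fr\Bigl(\sum r_a\varpi^a\Bigr)=\sum r_a^p\varpi^{pa},
\]
in degrees $0$ and $1$.

(1) The constant series form the direct summand $[\OO\to\OO]\simeq\F_p$. Let $\mathcal Q$ be the complementary summand of series with $r_0=0$. Let $\lambda\in\kb$ act on such series by
\[
\lambda*\sum_{a\neq0}r_a\varpi^a=\sum_{a\neq0}\lambda^{p^{v_p(a)}}r_a\varpi^a.
\]
This is a $\kb$-vector space structure, and it commutes with $\Fr$.

(2) Define an additive map $\sigma\colon\mathcal R\to\OO$ by
\[
\sigma\Bigl(\sum r_a\varpi^a\Bigr)=\sum_{j\in\Z}(r_{-p^j})^{1/p^j}.
\]
We check convergence. For each $0<\rho<1$ and each $\varepsilon>0$, all but finitely many $j$ satisfy $\|r_{-p^j}\|\leq\varepsilon\rho^{p^j}$. Taking $\varepsilon=1$ shows that the terms tend to zero as $j\to+\infty$. Taking $\varepsilon=1/2$ bounds the $j$th term by $2^{-p^{-j}}$, so they also tend to zero as $j\to-\infty$.

Frobenius shifts the terms of the sum by one place, so $\sigma\circ(\Fr-1)=0$. Thus $\sigma$ is a map of complexes $R\pi_*\F_p\to\OO[-1]$. The map $r\mapsto r\varpi^{-1}$ in degree 1 is a section of it.
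\end{proof}

\begin{proposition}\label{prop:compare}
Let $Z$ be a small v-sheaf over $\kb$ and let $d\geq2$. Suppose that $H^i(Z_{\Cp},\F_p)$ is a line for $i=0,d$ and vanishes otherwise, and that $H^i(Z_{\Cp}\times S,\F_p)=\Cts(S,H^i(Z_{\Cp},\F_p))$ for all $S$. Then there are isomorphisms
\[
H^i(Z\times S,\OO)\cong\Cts(S,\kb)\otimes_{\F_p}H^i(Z_{\Cp},\F_p),
\]
natural in $S$ and equivariant for the automorphisms of $Z$ over $\kb$.
\end{proposition}

\begin{proof}
Identify $\Cp^\flat$ with the completed algebraic closure of $P$, and let $\Delta$ be the absolute Galois group of $P$. Then $Z_{\Cp}$ is a $\Delta$-torsor over $Z_P=Z\times\Spa P$. By hypothesis we have a spectral sequence
\[
H^j(\Delta,H^i(Z_{\Cp},\F_p))\Longrightarrow H^{i+j}(Z_P,\F_p).
\]
The group $\Delta$ acts on $H^d(Z_{\Cp},\F_p)$ by a character of order dividing $p-1$. After replacing $\varpi$ by a $(p-1)$st root, we may assume this character is trivial. Since $P$ has characteristic $p$, the group $\Delta$ has $p$-cohomological dimension at most 1. It follows that $H^d(Z_P,\F_p)=H^d(Z_{\Cp},\F_p)$.

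By Lemma \ref{lem:retract}(1), this finite group is $H^d(Z,\F_p)\oplus H^d(Z,\mathcal Q)$. The second summand is a vector space over the infinite field $\kb$, so it is zero. Hence $H^d(Z,\F_p)=H^d(Z_{\Cp},\F_p)$. Let $c$ be a generator.

For a complex $\mathcal K$ of v-sheaves, the classes $1$ and $c$ define a map
\[
\theta_{\mathcal K}\colon R\Gamma(S,\mathcal K)\oplus R\Gamma(S,\mathcal K)[-d]\longrightarrow R\Gamma(Z\times S,\mathcal K),
\]
natural in $\mathcal K$. Here $S$ is viewed as a v-sheaf over $\kb$. For $\mathcal K=R\pi_*\F_p$, this is the map given by $(1,c)$ on the $\F_p$-cohomology of $S\times\Spa P$ and $Z_P\times S$. By descent, it is the totalization of the corresponding maps for $S\times\Delta^\bullet\times\Spa\Cp^\flat$ and $Z_{\Cp}\times S\times\Delta^\bullet$. These are isomorphisms by hypothesis. A retract of an isomorphism is an isomorphism, so by Lemma \ref{lem:retract}(2), $\theta_{\OO}$ is an isomorphism.

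It remains to see that $R\Gamma(S,\OO)=\Cts(S,\kb)$. For $i\geq1$, the group $H^i(S,\OO)$ is a retract of $H^{i+1}(S\times\Spa P,\F_p)$, which vanishes by the Artin--Schreier sequence. Since $\pi$ is a v-cover, $H^0(S,\OO)$ consists of those $f\in\Cts(S,P)$ with $f(\varpi_1)=f(\varpi_2)$ on $\Spa P\times\Spa P$. These are the functions with values in $\kb$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

By Proposition \ref{prop:etale}, we may apply Proposition \ref{prop:compare} to $\Omega_{\kb}$ with $d=h$. So $V^i=H^i(\Omega_{\kb},\OO)$ is a $\kb$-line for $i=0,h$ and vanishes otherwise, and $H^i(\Omega_{\kb}\times S,\OO)=\Cts(S,V^i)$. By Propositions \ref{prop:torsor} and \ref{prop:etale}, an element $g\in\bG_h$ acts on $V^h$ by $\det(g)^{\pm n}$.

The map $\Omega_{\kb}\to\Omega$ is a $\Gal(\kb/k)$-torsor, so there is a spectral sequence
\[
H^j(\Gal(\kb/k),\Cts(S,V^i))\Longrightarrow H^{i+j}(\Omega\times S,\OO).
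\]
The Galois action on the discrete $\kb$-vector space $V^i$ is continuous and semilinear. By Galois descent for vector spaces, the spectral sequence is concentrated in $j=0$, and the invariants in $V^i$ form a $k$-structure on $V^i$. In view of \eqref{eq:cech}, this proves the theorem. \qed

\medskip
The quotient $\bG_h^1/\SG_h=\mu$ has order prime to $p$, and $a\mapsto a^{n}$ is trivial on $\mu$ exactly when $p-1\mid n$. Taking $\mu$-invariants in Theorem \ref{thm:C} gives
\begin{equation}\label{eq:N}
H^*_{\cts}(\bG_h^1,\Cts(S,\hL))\cong\Cts(S,k)\otimes_k
\begin{cases}
k,&p-1\nmid n,\\
k\oplus k[-h],&p-1\mid n.
\end{cases}
\end{equation}

\section{Lubin--Tate theories and the splitting}\label{sec:spectra}

We now deduce Theorem \ref{thm:A} from \eqref{eq:N}. After recalling the necessary background, we compute $K(n)_*\bA_h$ and then construct the map from the half sphere.

\subsection{Background on Lubin--Tate theories}\label{ssec:LT}

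To a perfect $\F_p$-algebra $R$ with a formal group $\Gamma$ of height $r$, Lurie \cite[\S4.6, Theorem 5.0.2]{ECII} functorially attaches a $K(r)$-local $\Einf$-ring $E(R,\Gamma)$. It carries a natural oriented $p$-divisible group, which on $\pi_0$ is the universal deformation of $\Gamma$. If $R$ is a $k$-algebra, then
\[
\pi_*E(R,\Gamma_r)=W(R)[\![u_1,\dots,u_{r-1}]\!][v^{\pm1}],\qquad |v|=2.
\]

Let $G$ be a profinite group with a continuous homomorphism to $\G_r$. Suppose $G$ acts continuously on a perfect topological $k$-algebra $R$, compatibly with its action on $k$. For a profinite $G$-set $\Sigma$ isomorphic to some $G\times S$, put $R_\Sigma=\Cts(\Sigma,R)^G$. A trivialization of $\Sigma$ identifies $R_\Sigma$ with $\Cts(S,R)$, which carries $\Gamma_r$. Two trivializations differ by a continuous map $S\to G$, whose image in $\G_r$ identifies the two formal groups. So $R_\Sigma$ carries a formal group functorially in $\Sigma$, and we write $E(R_\Sigma)$ for its Lubin--Tate theory. In this notation,
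\[
\bA_h=\Tot E(\hL_{\cG^{\bullet+1}}),\qquad
\Sph_{K(h),\infty}=\Tot E(k_{(\G_h^1)^{\bullet+1}}).
\]
The first formula is the meaning of \eqref{eq:A}. The second is the usual description of the Devinatz--Hopkins spectrum \cite{DH,BD}. We use three further results.

\begin{enumerate}
\item[(E1)] The cosimplicial ring $E^\bullet=E(k_{\G_n^{\bullet+1}})$ is the $K(n)$-local Amitsur complex of $E_n$ \cite{DH}, and it satisfies descent \cite[Propositions 3.22, 10.10]{Mat}. That is, let $M^\bullet$ be a $K(n)$-local $E^\bullet$-module such that $E^a\otimes_{E^0}M^0\to M^a$ is a $K(n)$-equivalence for every vertex $[0]\to[a]$. Then $L_{K(n)}(E_n\otimes\Tot M^\bullet)\simeq M^0$.

\item[(E2)] With its $I_n$-adic topology, $E_h$ is the oriented deformation ring of the $p$-divisible group $\Gun$ over $k[\![u]\!]$ \cite[Remark 6.0.7, Examples 6.1.3--6.1.4, Proposition 6.1.5]{ECII}. That is, a continuous map from $E_h$ to a complete adic $\Einf$-ring $E'$ is the same as an oriented $p$-divisible group $\mathbf G$ over $E'$ together with a map of pairs $(k[\![u]\!],\Gun)\to(\pi_0E'/J,\mathbf G)$. Here $J$ is an ideal of definition, which may be enlarged.

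\item[(E3)] Let $A\to A'$ be a map of connective $\Einf$-rings with $A$ Noetherian, and let $A_0=\pi_0A/I$ be a regular $\F_p$-algebra. Suppose that $A'$ is $I$-complete and that $A_0'=A'\otimes_AA_0$ is flat and relatively perfect over $A_0$. Then $\Map_A(A',A'')\simeq\Hom_{A_0}(A_0',\pi_0A''/I)$ for every connective $I$-complete $\Einf$-algebra $A''$ over $A$ \cite[Definition 5.2.1, Proposition 5.2.9]{ECII}.
\end{enumerate}

\subsection{The proof of Theorem \ref{thm:A}(1) and (2)}

Write $N=\bG_h^1$ and $Q=\G_n$. The splitting of $\G_h^1\to\Gal(k/\F_p)$ gives $\cG=N\rtimes Q$, so $\cG\cong\cG/N\times\cG/Q$ as a $\cG$-set. Hence $\cG^{\bullet+1}$ is the diagonal of the bisimplicial $\cG$-set
\[
\Sigma_{a,b}=(\cG/N)^{a+1}\times(\cG/Q)^{b+1}.
\]
Therefore $\bA_h=\Tot M^\bullet$, where $M^a=\Tot_bE(\hL_{\Sigma_{a,b}})$. The projections $\Sigma_{a,b}\to(\cG/N)^{a+1}=Q^{a+1}$ make $M^\bullet$ an $E^\bullet$-algebra.

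Fix a vertex $[0]\to[a]$, and use $\cG$ to move the corresponding coordinate in $\cG/N$ to the identity. This identifies $E^a$ with $E(\Cts(Q^a,k),\Gamma_n)$. It also identifies $b\mapsto\hL_{\Sigma_{a,b}}$ with the continuous cochains of $N$ with values in $\Cts(Q^a,\hL)$, carrying the constant formal group $\Gamma_n$. In both cases the vertex map is the inclusion of the functions that are constant on $Q^a$.

Tensoring over $E_n=E^0$ with the finite Koszul module $E_n/I_n$ commutes with totalization. So there is a spectral sequence
\[
H^s_{\cts}(N,\Cts(Q^a,\hL))[v^{\pm1}]\Longrightarrow\pi_*(M^a/I_n).
\]
By \eqref{eq:N}, it is concentrated in the rows $s=0$ and $s=h$. The row $s=0$ is the image of $\pi_*(E^a/I_n)$, so the spectral sequence collapses.

Again by \eqref{eq:N}, the $E_2$-page for $M^a$ is obtained from the one for $M^0$ by tensoring with $\Cts(Q^a,k)$. Since $E^a$ is flat over $E^0$, the map $E^a\otimes_{E^0}M^0\to M^a$ is an equivalence modulo $I_n$, and hence a $K(n)$-equivalence. Now (E1) gives $L_{K(n)}(E_n\otimes\bA_h)\simeq M^0$.

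Let $\mathcal C$ be the cofiber of the unit $\Sph_{K(n)}\to\bA_h$. The unit accounts for the row $s=0$ of the spectral sequence for $M^0$. Hence, up to a shift,
\[
k[v^{\pm1}]\otimes_{K(n)_*}K(n)_*\mathcal C\cong(E_n/I_n)_*\mathcal C\cong H^h_{\cts}(N,\hL)[v^{\pm1}].
\]
If $p-1\nmid n$, this vanishes, and so $\mathcal C=0$ because $\mathcal C$ is $K(n)$-local. If $p-1\mid n$, then $K(n)_*\mathcal C$ has dimension one. A $K(n)$-local spectrum with this property is invertible \cite[Theorem 1.3]{HMS}. \qed

\subsection{The map from the half sphere}

Let $B$ and $R$ be perfect $k$-algebras, and put $E=E(B,\Gamma_h)$ and $E'=E(R,\Gamma_n)$. Then $\pi_0E/I_n=B[\![u]\!]$ carries the $p$-divisible group $\Gun$, and $\pi_0E'/I_n=R$. Let $\Def(E,E')$ be the space of oriented $p$-divisible groups $\mathbf G$ over $E'$ equipped with a map of pairs $(\pi_0E/I_n,\Gun)\to(R,\mathbf G_R)$.

Every ring map $E\to E'$ preserves the Landweber ideal $I_n$. So base change defines a map $\Map(E,E')\to\Def(E,E')$ out of the space of $\Einf$-maps. It is natural for all maps of the pairs $(B,\Gamma_h)$ and $(R,\Gamma_n)$.

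\begin{lemma}\label{lem:univ}
The map $\Map(E,E')\to\Def(E,E')$ is an equivalence.
\end{lemma}

\begin{proof}
For $B=k$ this is (E2), since $R$ is reduced and so $I_n$ is the largest ideal of definition in $\pi_0E'$. In general, both sides map to the corresponding spaces for $B=k$. Their fibers over a map $E_h\to E'$ are $\Map_{E_h}(E,E')$ and $\Hom_{k[\![u]\!]}(B[\![u]\!],R)$.

The map $k[\![u]\!]\to B[\![u]\!]$ is flat. It is relatively perfect, because $1,u,\dots,u^{p-1}$ is a basis of each ring over its subring of $p$th powers. So the fibers agree by (E3), applied to the connective covers of $E_h$, $E$ and $E'$.
\end{proof}

We apply the lemma to the cosimplicial rings $E(k_{(\G_h^1)^{\bullet+1}})$ and $E(\hL_{\cG^{\bullet+1}})$. The inclusion $k[\![u]\!]\subset\hL$ is equivariant for $\cG\to\G_h^1$, so it induces a map of cosimplicial pairs
\[
\bigl(\Cts((\G_h^1)^\bullet,k[\![u]\!]),\Gun\bigr)\longrightarrow\bigl(\Cts(\cG^\bullet,\hL),\Gun\bigr).
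\]
Over the perfect field $\hL$, the connected--\'etale sequence of the $p$-divisible group $\Gun$ splits. Using $\Phi$, we may write $\Gun=\Gamma_n\oplus\Gamma^{\text{\'et}}$. There are no nonzero maps between the two summands over a reduced ring, so this decomposition is compatible with the cosimplicial structure.

\'Etale $p$-divisible groups lift uniquely from $R$ to $E(R,\Gamma_n)$. Take the direct sum of the lift of $\Gamma^{\text{\'et}}$ with the natural oriented $p$-divisible group over $E(\hL_{\cG^{\bullet+1}})$. This is a compatible family of oriented deformations of $\Gun$. By Lemma \ref{lem:univ} and its naturality, we obtain a map of cosimplicial $\Einf$-rings
\[
E(k_{(\G_h^1)^{\bullet+1}})\longrightarrow E(\hL_{\cG^{\bullet+1}}).
\]
Totalizing gives $\Sph_{K(h),\infty}\to\bA_h$. This factors through $L_{K(n)}\Sph_{K(h),\infty}$, because $\bA_h$ is $K(n)$-local.

Choose a subgroup $\Z_p\subset\bG_h$ that maps isomorphically onto $\G_h/\G_h^1$. It acts on $k[\![u]\!]$, $\hL$ and $\Gun$, and by conjugation on $\G_h^1$ and $\cG$. The construction is natural for this action, so the map is $\Z_p$-equivariant. This completes the proof of Theorem \ref{thm:A}. \qed

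\begin{proof}[Proof of Corollary \ref{cor:B}]
By Theorem \ref{thm:A}, the equivariant composite
\[
\Sph_{K(n)}\longrightarrow L_{K(n)}\Sph_{K(h),\infty}\longrightarrow\bA_h
\]
is an equivalence, where the source has the trivial action. Take homotopy fixed points for $\Z\subset\Z_p$. This is a finite limit, so it commutes with $L_{K(n)}$, and $(\Sph_{K(h),\infty})^{h\Z}\simeq\Sph_{K(h)}$ by \cite[Proposition 8.1]{DH}. We obtain maps of $\Einf$-rings
\[
\Sph_{K(n)}^{B\Z}\longrightarrow L_{K(n)}\Sph_{K(h)}\longrightarrow\bA_h^{h\Z}
\]
whose composite is an equivalence. For the last assertion, compose the resulting retraction with evaluation at the base point of $B\Z$.
\end{proof}

\end{document}
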